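# Separating Forward Decoding, Backward Decoding and Capacity in Relay Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two general lower bounds on the capacity of the relay channel combine decode-forward with compress-forward: the forward decoding rate of Cover and El Gamal (CEG) and the backward decoding rate of Chong, Motani and Garg (CMG). We prove that they differ and that the supremum of their ratio is exactly two. They also differ on the Gaussian relay channel with independent noises, with both optimized over all distributions. We then show that neither bound reaches capacity under multi-letter extension. There are finite relay channels of capacity $r$ on which every multi-letter extension of the CMG rate is at most $4\log r+4$. A strict gap to capacity also occurs on scalar Gaussian channels with correlated noises.

**Index Terms.** Relay channel, backward decoding, compress-forward, multi-letter bounds.

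## I. Introduction

In the relay channel [1], a source communicates with a destination with the help of a third node. It is the simplest model of cooperative communication, and its capacity is unknown. A recently proposed formula [2] was refuted in [3]. The two basic strategies are due to Cover and El Gamal [4]: the relay either decodes part of the message or sends a compressed description of its observation. Theorem 7 of [4] combines the two.

In that scheme, the destination decodes the relay codeword while treating the fresh source codeword as noise. Chong, Motani and Garg [5] used backward decoding [6] to remove part of this interference first, and their variants were shown to be equivalent in [7]. The CMG rate can exceed the CEG rate when both are evaluated with Gaussian distributions (see [5] and the account in [8]), but this does not separate the optimized bounds. They coincide for channels with orthogonal receiver components [9], and they are sometimes treated as the same bound [10, Remark 1]. To our knowledge, whether they differ on any channel has remained open.

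A second question is whether the bounds become tight when applied to blocks of channel uses. The Han–Kobayashi and Marton regions were shown to be suboptimal in [11] and [12], yet their multi-letter extensions exhaust the respective capacity regions. Likewise, multi-letter compress-forward achieves capacity when the relay has a separate noiseless link to the destination. For general relay channels, schemes that forward functions of individual received symbols have been studied in [13]–[15], and linear relaying can beat decode-forward and Gaussian compress-forward [13]. Such comparisons do not exclude better distributions or longer blocks.

We settle both questions. The CMG rate is at most twice the CEG rate, and this factor is sharp even against all multi-letter extensions of the CEG rate (Theorem 1). The multi-letter CMG rate can be exponentially smaller than capacity, and it can be arbitrarily close to zero while capacity is arbitrarily large (Theorem 2).

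Lastly, both separations occur on scalar Gaussian channels. The first holds with independent noises (Theorem 3), and its proof does not require knowing the optimal CEG distribution. The second holds with strongly correlated noises (Theorem 4).

## II. Notation and Preliminaries

Logarithms are to base two, $[n]=\{1,\dots,n\}$, and $\mathsf C(x)=\frac12\log(1+x)$. We write $X^n=(X_1,\dots,X_n)$ and $X_\Omega=(X_i)_{i\in\Omega}$. Addition in $\mathbb Z_q$ is modulo $q$.

The first lemma removes likely symbols from a random vector at a small cost in entropy. It is a coordinatewise relative of the density-restoring partitions of communication complexity [16].

**Lemma 1.** Let $A^m$ take finitely many values and let $K\ge1$. There is a function $G$ of $A^m$ with $H(G)\le m\log(eK)$ such that, given any value of $G$, each $A_i$ either is constant or takes every value with probability at most $1/K$.

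*Proof.* Ask questions in sequence. As long as some event $\{A_i=a\}$ has conditional probability $p\in(1/K,1)$ given the previous answers, ask whether the first such event occurs. No question is repeated, so the procedure stops. The list $G$ of answers then has the required property.

An answer has conditional entropy at most $p\log(e/p)\le p\log(eK)$. By the chain rule, $H(G)$ is at most $\log(eK)$ times the expected number of positive answers. Each positive answer fixes a new coordinate, so there are at most $m$ of them. ∎

The second lemma is the standard worst-case property of Gaussian noise [17].

**Lemma 2.** If $F\sim\mathcal N(0,vI_k)$ is independent of $(N,Q)$ and $\mathbb E\|N\|^2\le kw$, then $I(F;F+N\mid Q)\ge k\,\mathsf C(v/w)$.

*Proof.* The estimate $\frac{v}{v+w}(F+N)$ of $F$ has mean squared error at most $kvw/(v+w)$. Apply the Gaussian maximum entropy bound to the error. ∎

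## III. Discrete Memoryless Relay Channel

### A. Channel Model

A relay channel $W=P_{Y_2Y_3|X_1X_2}$ has source input $X_1$, relay input $X_2$, relay output $Y_2$ and destination output $Y_3$, all with finite alphabets. A code consists of:

1. an encoder mapping a uniform message $M\in[2^{nR}]$ to $X_1^n$;
2. relay functions $X_{2,i}=f_i(Y_2^{i-1})$, $i\in[n]$;
3. a decoder mapping $Y_3^n$ to an estimate of $M$.

The capacity $C$ is the supremum of the rates achievable with vanishing error probability. It satisfies the cut-set bound [4]

$$C\le\max_{P_{X_1X_2}}\min\{I(X_1,X_2;Y_3),\,I(X_1;Y_2,Y_3\mid X_2)\}.\tag{1}$$

Let $\mathcal P(W)$ be the set of laws

$$P_{UV}\,P_{X_1|U}\,P_{X_2|V}\,P_{Y_2Y_3|X_1X_2}\,P_{\hat Y|UX_2Y_2}$$

with finite auxiliary alphabets, in which $V$ is a function of $U$. The formulations in [4], [5] reduce to this form on replacing $U$ by $(U,V)$. Here $V$ represents information already shared by the source and relay, $U$ adds the part that the relay decodes, and $\hat Y$ is the description. Define

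$$\begin{aligned}
I_1&=I(U;Y_2\mid V,X_2)+I(X_1;\hat Y,Y_3\mid U,X_2),\\
L&=I(\hat Y;Y_2\mid U,X_1,X_2,Y_3),\\
I_2&=I(X_1,X_2;Y_3)-L,\\
R_s&=I(\hat Y;Y_2\mid U,X_2,Y_3).
\end{aligned}$$

**Definition 1.** The rates $R_{\rm CEG}$ and $R_{\rm CMG}$ are the suprema of $\min\{I_1,I_2\}$ over $\mathcal P(W)$ subject, respectively, to

$$R_s\le I(X_2;Y_3\mid V)\tag{F}$$

and

$$R_s\le I(X_2;Y_3\mid U).\tag{B}$$

With $W^k$ denoting $k$ parallel copies of $W$, their multi-letter extensions are

$$R^\infty_{\rm CEG}=\sup_k\tfrac1kR_{\rm CEG}(W^k),\qquad R^\infty_{\rm CMG}=\sup_k\tfrac1kR_{\rm CMG}(W^k).$$

Both single-letter rates are achievable [4], [5], [7]. So are their extensions, since a code for $W^k$ can be run on $W$.

**Remark 1.** Put $I_3=I(U;Y_2\mid V,X_2)+I(X_1,X_2;Y_3\mid U)-L$. The three-node case of noisy network coding with partial decoding [10] has the form $\sup\min\{I_1,I_2,I_3\}$. This equals $R_{\rm CMG}$. Indeed, (B) says that $I_1\le I_3$, by (5) in Appendix A. If it fails, erase $\hat Y$ independently, as in [18], with the probability that makes $I_1=I_3$. This decreases neither $I_2$ nor $I_3$.

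**Remark 2.** The channel $W^k$ has capacity $kC$, because it can run $k$ codes for $W$ in parallel. Passing to blocks therefore causes no loss of capacity in itself.

### B. Main Results

Define

$$C_{12}=\sup I(X_1;Y_2\mid X_2),\qquad C_{\rm MAC}=\sup I(X_1,X_2;Y_3\mid Q),$$

where the inputs in the second supremum are conditionally independent given $Q$. We call the relay *weak* if, for every $x_2$, the channel from $X_1$ to $Y_2$ is a stochastically degraded version of the channel from $X_1$ to $Y_3$.

**Proposition 1.** The rates have the following properties:

1. $R_{\rm CEG}\le R_{\rm CMG}$.
2. $R^\infty_{\rm CMG}\le C_{\rm MAC}+C_{12}$.
3. If the relay is weak, every law in $\mathcal P(W^k)$ satisfying (F) has $I_1+L\le kC_{\rm MAC}$. In particular, $R^\infty_{\rm CEG}\le C_{\rm MAC}$.
4. If $Y_2$ and $Y_3$ are conditionally independent given the inputs, then $C\le\frac{3+\sqrt5}{2}R_{\rm CEG}$.

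*Proof.* See Appendix A. ∎

By property 3, forward decoding with a weak relay cannot exceed the sum capacity of two independent transmitters. Backward decoding can.

**Theorem 1.** Every relay channel satisfies

$$R_{\rm CMG}\le2R_{\rm CEG},\qquad R^\infty_{\rm CMG}\le2R^\infty_{\rm CEG}.$$

For every integer $q\ge2$ there is a relay channel with

$$C=R_{\rm CMG}=2\log q,\qquad R^\infty_{\rm CEG}\le\log q+2.\tag{2}$$

Hence the factor two is sharp in both inequalities.

*Proof.* Fix a law satisfying (B) with $I_2\ge0$, and write $I_1=\alpha+\beta$ for the two terms in its definition.

Replacing $\hat Y$ by a constant gives a law satisfying (F), so $R_{\rm CEG}\ge\min\{\alpha,I_2\}$. Alternatively, keep $\hat Y$ and replace $V$ by $U$. Condition (F) for the new law is (B) for the old one, so $R_{\rm CEG}\ge\min\{\beta,I_2\}$. Adding the two bounds gives

$$2R_{\rm CEG}\ge\min\{\alpha+\beta,I_2\}.$$

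The same argument applies to each $W^k$. Example 1 below proves (2). ∎

No constant relates the CMG rate to capacity.

**Theorem 2.** For every integer $r\ge2$ and every $\delta\in(0,1]$ there is a finite relay channel with

$$\delta^2r\le C\le\delta r,\qquad R^\infty_{\rm CMG}\le\delta(4\log r+4).\tag{3}$$

The last bound holds even if constraint (B) is dropped.

*Proof.* The channel and its capacity bounds are given in Example 2. The bound on $R^\infty_{\rm CMG}$ is proved in Appendix B. In outline, the relay sees $r^2$ noise symbols per channel use but does not know which one was added to the source symbol. The term $I_2$ permits a description of at most $2r$ bits per use. Lemma 1 reduces an arbitrary input distribution to one for which such a description reveals only a bounded number of bits per use about the relevant noise. ∎

For $\delta=1$, the capacity is $r$ and the multi-letter rate is $O(\log r)$. For $\delta=r^{-1/3}$ and $r\to\infty$, the capacity tends to infinity while $R^\infty_{\rm CMG}$ tends to zero. By property 4, an unbounded ratio requires conditional dependence between the two outputs.

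### C. Examples

*1) A channel that needs backward decoding.* Let $X_1=(A,B,D)\in\mathbb Z_q^3$ and $X_2=(A',B')\in\mathbb Z_q^2$. With noise $Z$ uniform on $\mathbb Z_q$, set

$$Y_2=(A,Z),\qquad Y_3=\big(A+A',\ B\,\mathbf 1\{B=B'\},\ D+Z\big).$$

The third component, whose noise is seen by the relay, is of the type studied in [19]. It is independent of the inputs, so (1) gives $C\le2\log q$.

Take $V,A,A',D$ independent and uniform, and set $B=B'=V$, $U=(V,A)$ and $\hat Y=Z$. Then

$$L=0,\qquad I_1=I_2=2\log q,\qquad R_s=\log q=I(X_2;Y_3\mid U).$$

Thus $C=R_{\rm CMG}=2\log q$.

The corresponding code sends $B_i=B_i'=A_{i-1}$ and $A_i'=Z_{i-1}$. The destination reads $A_{i+1}$ from output $i+2$, then $Z_i$ from output $i+1$, and finally $D_i$ from output $i$.

The relay is weak, because $(X_2,Y_3)$ determines $A$ and $Z$ is independent of the inputs. For independent $B,B'$, let $p$ be the law of the second output component. By the Jensen and Cauchy–Schwarz inequalities,

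$$H(p)\le2\log\sum_y\sqrt{p(y)}\le2\log\Big(1+\sum_{y\ne0}\sqrt{P_B(y)P_{B'}(y)}\Big)\le2.$$

Hence $C_{\rm MAC}\le\log q+2$, and property 3 completes the proof of (2).

*2) A channel that needs uncoded forwarding.* Let $q=2^r$ and $K=r^2$. A *table* is a pair $s=(t,z)$ of maps $t:\mathbb Z_q\to[K]$ and $z:[K]\to\mathbb Z_q$. Its entry at $a$ is $s[a]=z(t(a))$, so it has at most $K$ distinct entries.

The source input is $X_1=(A,B)\in\mathbb Z_q^2$, and the relay input $X_2$ is a table. At each use the channel draws a uniformly random table $S=(T,Z)$ and outputs

$$Y_2=S,\qquad Y_3=(Y',Y'')=\big(A+S[A],\ X_2[B]\big).\tag{4}$$

Independently, with probability $1-\delta$, the whole of $Y_3$ is replaced by an erasure symbol.

Since $Y'$ is uniform given the inputs, (1) gives $C\le\delta r$. For achievability, let the relay forward its table and the source repeat its symbol:

$$X_{2,i+1}=S_i,\qquad B_{i+1}=A_i.$$

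Then $A_i=Y_i'-Y_{i+1}''$ whenever neither output is erased. The odd-indexed and even-indexed symbols each see a memoryless erasure channel with success probability $\delta^2$. Hence $C\ge\delta^2r$. For $\delta=1$, this code achieves capacity with zero error.

**Remark 3.** Channel (4) is also a multiple access channel whose second encoder knows the state strictly causally. For it, the state compression region of [20] imposes $R_1\le I_1$ and $R_1+R_2\le I_2$, with $\hat Y$ as the state description. Theorem 2 therefore gives the same gap for every multi-letter extension of that region.

## IV. Gaussian Relay Channel

### A. Channel Model

Consider

$$Y_2=aX_1+Z_2,\qquad Y_3=X_1+X_2+Z_3,$$

with average power constraints $P_1$ and $P_2$. The noises are jointly Gaussian with zero mean, unit variances and correlation $c\in(-1,1)$, as in [21]. The standard model is $c=0$.

Definition 1 now ranges over all distributions satisfying the power constraints, with arbitrary auxiliary variables. Properties 1–3 of Proposition 1 remain valid, with

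$$C_{\rm MAC}=\mathsf C(P_1+P_2),\qquad C_{12}=\mathsf C(a^2P_1).$$

The relay is weak when $0<a\le1$. Put $\gamma=(a-c)^2/(1-c^2)$.

### B. Main Results

**Theorem 3.** Let $0<a\le1$ and $0<\theta<\gamma$. There is $\eta>0$ such that, for $(P_1,P_2)=(P,\theta P)$ and all sufficiently large $P$,

$$R_{\rm CMG}\ge R_{\rm CEG}+\eta,\qquad R^\infty_{\rm CMG}\ge R^\infty_{\rm CEG}+\eta.$$

In particular, this holds for independent noises whenever $0<\theta<a^2\le1$.

*Proof.* See Appendix C. The construction takes a nearly optimal forward decoding distribution, whatever its form, and superimposes much stronger Gaussian layers. Backward decoding allows these layers to be correlated between the source and relay. A small correlation gives a first-order gain in $I_2$ at a second-order cost in $I_1$. Time sharing with a finer description then improves both terms. ∎

**Theorem 4.** For all $P_1,P_2>0$ there is $a_0>0$ such that, for each $a\in(0,a_0)$ and all $c<1$ sufficiently close to one,

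$$C>R^\infty_{\rm CMG}.$$

*Proof.* See Appendix D. By Proposition 1, decoding and compression exceed $C_{\rm MAC}$ by at most $O(a^2)$. Adding a linear relaying term to compress-forward gives a gain of order $a$. ∎

## V. Conclusion

Backward decoding strictly improves the Cover–El Gamal bound, including on the standard Gaussian relay channel, and the supremum of the improvement factor is two. The improved bound can still be an arbitrarily small fraction of capacity at every block length. The capacity problem itself remains open. Our results also do not decide whether $R^\infty_{\rm CMG}=C$ for the Gaussian channel with independent noises, and we do not claim that the constant in property 4 of Proposition 1 is optimal.

## Appendix A: Proof of Proposition 1

Since $X_2$ and $U$ are conditionally independent given $V$,

$$I(X_2;Y_3\mid U)=I(X_2;U,Y_3\mid V)\ge I(X_2;Y_3\mid V).$$

Thus (F) implies (B), which proves property 1.

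The Markov chain $\hat Y-(U,X_2,Y_2)-(X_1,Y_3)$ gives $R_s=I(X_1;\hat Y\mid U,X_2,Y_3)+L$. Consequently,

$$I_1+L=I(U;Y_2\mid V,X_2)+I(X_1;Y_3\mid U,X_2)+R_s.\tag{5}$$

Under (B), the right side is at most

$$I(X_1;Y_2\mid X_2)+I(X_1,X_2;Y_3\mid U).$$

If the relay is weak, then $I(U;Y_2\mid V,X_2)\le I(U;Y_3\mid V,X_2)$. Under (F), the right side of (5) is then at most

$$I(U;Y_3\mid V,X_2)+I(X_1;Y_3\mid U,X_2)+I(X_2;Y_3\mid V)=I(X_1,X_2;Y_3\mid V).$$

Apply these bounds to $W^k$, whose relay is weak whenever that of $W$ is. The inputs are conditionally independent given $Q$, for either $Q=U$ or $Q=V$. Memorylessness gives

$$\begin{aligned}
I(X_1^k,X_2^k;Y_3^k\mid Q)&\le\sum_iI(X_{1,i},X_{2,i};Y_{3,i}\mid Q)\le kC_{\rm MAC},\\
I(X_1^k;Y_2^k\mid X_2^k)&\le\sum_iI(X_{1,i};Y_{2,i}\mid X_{2,i})\le kC_{12}.
\end{aligned}$$

In the Gaussian case, the final inequalities follow from the maximum entropy bound and concavity of $\mathsf C$. This proves properties 2 and 3.

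For property 4, write $R=R_{\rm CEG}$, assume $C>0$, and take $\hat Y$ constant. The choice $U=V=X_2$ gives $R\ge\max I(X_1;Y_3\mid X_2)$. Conditional independence of the outputs and (1) then give $C\le C_{12}+R$.

The choice $V=X_2$, $U=(X_1,X_2)$ gives

$$R\ge\min\{I(X_1;Y_2\mid X_2),\,I(X_1,X_2;Y_3)\}.$$

Both terms are nonnegative and concave in $P_{X_1X_2}$. Their maxima are $C_{12}$ and at least $C$. Mixing the two maximizers yields

$$R\ge\frac{C_{12}C}{C_{12}+C}\ge\frac{(C-R)C}{2C-R}.$$

Thus $C^2-3CR+R^2\le0$, which proves the claim. ∎

## Appendix B: The Upper Bound in Theorem 2

We first bound the value of an arbitrary description of the tables.

**Lemma 3.** Let $S_i=(T_i,Z_i)$, $i\in[m]$, be independent uniform tables as in Example 2. Let $A^m$ be independent of $(S^m,J)$, and put $Y_i=A_i+S_i[A_i]$. Then

$$I(A^m;Y^m\mid J)\le m\log(2eK)+\frac{I(S^m;J)}{2r}.$$

*Proof.* Take $G$ from Lemma 1. Then

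$$I(A^m;Y^m\mid J)\le m\log(eK)+I(A^m;Y^m\mid J,G).\tag{6}$$

Condition on one value of $G$. This preserves both the law of $(S^m,J)$ and its independence from $A^m$. Relabel the coordinates so that the constant $A_i$ are those with $i\le m_0$.

In the chain rule for $I(A^m;Y^m\mid J)$, the first $m_0$ terms vanish, because $(Y^{m_0},J)$ is a function of $(S^m,J)$. Since $Y^{i-1}$ is a function of $(A^m,T^m,Z^{i-1})$, we obtain

$$I(A^m;Y^m\mid J)\le\sum_{i>m_0}\Big(r-H\big(S_i[A_i]\mid A^m,J,T^m,Z^{i-1}\big)\Big).\tag{7}$$

For a value $t=(t_1,\dots,t_m)$ of $T^m$ and $j\in[K]$, define

$$\mu_{ij}(t)=\Pr\{t_i(A_i)=j\},\qquad d_{ij}(t)=r-H\big(Z_i(j)\mid J,Z^{i-1},T^m=t\big).$$

By the independence of $A^m$ from $(S^m,J)$, the right side of (7) equals

$$\mathbb E\sum_{i>m_0}\sum_j\mu_{ij}(T^m)\,d_{ij}(T^m).$$

We have $0\le d_{ij}\le r$. Subadditivity of entropy and the chain rule give

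$$\mathbb E\sum_{i,j}d_{ij}(T^m)\le mKr-H(Z^m\mid J,T^m)\le I(S^m;J).\tag{8}$$

For $i>m_0$, let $\tilde A_i$ be an independent copy of $A_i$. The values of $T_i$ at distinct points are independent and uniform, so

$$\mathbb E\sum_j\mu_{ij}(T^m)^2=\Pr\{T_i(A_i)=T_i(\tilde A_i)\}\le\Pr\{A_i=\tilde A_i\}+\frac1K\le\frac2K.\tag{9}$$

Finally, for $0\le d\le r$,

$$\mu d\le\frac{r^2\mu^2}{2}+\frac{d^2}{2r^2}\le\frac{K\mu^2}{2}+\frac d{2r}.$$

By (8) and (9), the right side of (7) is at most $m+I(S^m;J)/(2r)$. Averaging over $G$ and using (6) proves the lemma. ∎

Now fix $k$ and any law in $\mathcal P(W^k)$ for channel (4). We may assume $I_2\ge0$. Put $Q=(U,X_2^k)$, and let $\Omega$ be the set of unerased positions. The factorization of the law implies that:

- $S^k$ is independent of $(Q,X_1^k)$;
- given $Q$, the input $X_1^k$ is independent of $(S^k,\hat Y)$;
- $\Omega$ is independent of all these variables, and $\mathbb E|\Omega|=k\delta$.

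The symbols $Y_i'$ are independent and uniform given the inputs. Hence $I(X_1^k,X_2^k;Y_3^k)\le k\delta r$, and $I_2\ge0$ forces $L\le k\delta r$. The symbols $Y_i''$ are determined by $(Q,X_1^k)$. Therefore

$$\begin{aligned}
I(S^k;\hat Y\mid Q)&=I(S^k;\hat Y\mid Q,X_1^k)\\
&\le I(Y_3^k;\hat Y\mid Q,X_1^k)+L\\
&\le H(Y'_\Omega\mid\Omega)+L\le2k\delta r.
\end{aligned}\tag{10}$$

The first term of $I_1$ is zero, because the relay output is independent of $(U,X_2^k)$. Given $Q$, each $Y_i''$ takes at most $K$ values. It follows that

$$\begin{aligned}
I_1&=I(X_1^k;Y'_\Omega,Y''_\Omega\mid\hat Y,Q,\Omega)\\
&\le I(A_\Omega;Y'_\Omega\mid\hat Y,Q,\Omega)+k\delta\log K.
\end{aligned}$$

Apply Lemma 3 for each value of $(Q,\Omega)$, with $m=|\Omega|$ and $J=\hat Y$. Together with (10), this gives

$$I_1\le k\delta\big(\log(2eK)+1+\log K\big)\le k\delta(4\log r+4).$$

Constraint (B) was not used. This completes the proof of (3). ∎

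## Appendix C: Proof of Theorem 3

We prove the two inequalities together. Let $R(P)$ denote either $R_{\rm CEG}$ or $R^\infty_{\rm CEG}$ at powers $(P,\theta P)$, and let $R'(P)$ be the corresponding CMG rate. Put

$$\Delta=\limsup_{P\to\infty}\Big(R(P)-\tfrac12\log P\Big).$$

Direct transmission and Proposition 1 give $0\le\Delta\le\mathsf C(\theta)$.

Fix $\epsilon>0$. Choose a large power $s$, a length $k$, and a law in $\mathcal P(W^k)$ at powers $(s,\theta s)$ that satisfies (F) and

$$\tfrac1kI_1^0\ge\tfrac12\log s+\Delta-\epsilon.\tag{11}$$

In the single-letter case, $k=1$. A superscript $0$ marks the variables and quantities of this law. Take $s$ large enough that

$$\tfrac12\log(s+a^{-2})\le\tfrac12\log s+\epsilon,\qquad\mathsf C((1+\theta)s)\le\tfrac12\log s+\mathsf C(\theta)+\epsilon.$$

Property 3 of Proposition 1 then gives

$$\tfrac1kL^0\le\mathsf C(\theta)-\Delta+2\epsilon.\tag{12}$$

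Also, $R_s^0$ is finite by (F). We keep this law fixed and let $P\to\infty$.

### A. Superimposing a coherent layer

Fix $\lambda>0$ with $\lambda^2\theta<1$. Let $F,F_1,F_2$ be independent zero-mean white Gaussian $k$-vectors, independent of the fixed law, with variances

$$v=\theta(P-s)-\sqrt P,\qquad v_1=P-s-\lambda^2v,\qquad v_2=\sqrt P.$$

These are positive for large $P$. Keep the noises and the description $\hat Y$ of the fixed law, and set

$$\begin{aligned}
X_1&=X_1^0+\lambda F+F_1,&\qquad V&=(V^0,X_2^0,F),\\
X_2&=X_2^0+F+F_2,&U&=(V,U^0,F_1).
\end{aligned}$$

The power constraints hold. Given $V$, the input $X_2$ is independent of $(U,X_1)$. The description is generated from $(U^0,X_2^0,Y_2^0)$, which is a function of $(U,Y_2)$. Thus the new law lies in $\mathcal P(W^k)$.

Given $(U,X_2)$, all the added layers are known. Hence $L=L^0$ and $R_s=R_s^0$. The chain rule and Lemma 2 give

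$$I_1=I_1^0+I(F_1;aF_1+Y_2^0\mid V^0,X_2^0)\ge I_1^0+k\,\mathsf C\Big(\frac{v_1}{s+a^{-2}}\Big)$$

and

$$I(X_2;Y_3\mid U)\ge k\,\mathsf C\Big(\frac{\sqrt P}{1+s}\Big)\longrightarrow\infty.\tag{13}$$

Adding an independent vector cannot decrease differential entropy, so

$$I(X_1,X_2;Y_3)\ge k\,\mathsf C\big((1+\lambda)^2v+v_1\big).$$

Write $e_j=I_j/k-\frac12\log P-\Delta$ for $j=1,2$. By (11) and (12), this law satisfies

$$e_1\ge\tfrac12\log(1-\lambda^2\theta)-2\epsilon-o(1),\qquad e_2\ge\mathsf C\Big(\frac{2\lambda\theta}{1+\theta}\Big)-2\epsilon-o(1).\tag{14}$$

### B. A finer description

Fix $t\in(\theta/\gamma,1)$. For a second law, take $U,V$ constant and independent white Gaussian inputs of full power. Set $\hat Y=Y_2+N$, where $N$ is independent white Gaussian noise of variance $(1-c^2)(1-t)/t$.

Given $X_2$, the pair $(Y_3,\hat Y)$ is equivalent to

$$\big(X_1+Z_3,\ \ (a-c)X_1+Z_2-cZ_3+N\big).$$

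The two noises here are independent, with variances $1$ and $(1-c^2)/t$. Therefore

$$\tfrac1kI_1=\mathsf C((1+\gamma t)P),\qquad\tfrac1kL=-\tfrac12\log(1-t),\qquad I_2=k\,\mathsf C((1+\theta)P)-L.$$

By (5), $R_s=I_1+L-k\,\mathsf C(P)$ is bounded in $P$. Since $\Delta\le\mathsf C(\theta)$, this law satisfies

$$e_1\ge\mathsf C(\gamma t)-\mathsf C(\theta)-o(1),\qquad e_2\ge\tfrac12\log(1-t)-o(1).\tag{15}$$

### C. Analysis

Use the second law with probability $\tau\in(0,1)$ and the first otherwise, appending the choice to $V$ and $U$. The quantities $I_1$, $L$, $R_s$ and $I(X_2;Y_3\mid U)$ are averaged. By concavity, $I(X_1,X_2;Y_3)$ is at least its average. Since $R_s$ stays bounded, (13) shows that (B) holds for large $P$.

Choose $\tau=\lambda^{3/2}$. Because $\gamma t>\theta$, both numbers

$$\tfrac{1-\tau}2\log(1-\lambda^2\theta)+\tau\big(\mathsf C(\gamma t)-\mathsf C(\theta)\big)$$

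and

$$(1-\tau)\,\mathsf C\Big(\frac{2\lambda\theta}{1+\theta}\Big)+\tfrac\tau2\log(1-t)$$

are positive for sufficiently small $\lambda$. Fix such a $\lambda$ and call their minimum $2\eta$. It does not depend on $\epsilon$, $s$ or $k$. Equations (14) and (15) yield

$$\liminf_{P\to\infty}\Big(R'(P)-\tfrac12\log P\Big)\ge\Delta+2\eta-2\epsilon.$$

Letting $\epsilon\to0$ shows that $R'(P)\ge R(P)+\eta$ for all sufficiently large $P$. ∎

## Appendix D: Proof of Theorem 4

We use the compress-forward bound [17, Theorem 16.4]: for independent inputs and constant $U,V$, the rate $\min\{I_1,I_2\}$ is achievable without further constraint. It extends to Gaussian variables by the standard discretization in [17].

Group the channel uses in pairs and add a linear relaying term, as in [13]:

$$X_{2,1}=N_1,\qquad X_{2,2}=N_2+\kappa Y_{2,1}.$$

This defines a memoryless relay channel on pairs, with relay input $(N_1,N_2)$. Choose its two inputs independent, zero-mean and Gaussian, with covariance matrices

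$$\Sigma_1=\begin{pmatrix}P_1&\kappa\\\kappa&P_1\end{pmatrix},\qquad\Sigma_2=\begin{pmatrix}P_2&\nu\\\nu&P_2-\kappa^2(1+a^2P_1)\end{pmatrix},$$

where $\nu=-\kappa(1+aP_1+c)$. Fix $\kappa>0$, depending only on $P_1,P_2$, small enough that both matrices are positive definite for all $a,c\in[0,1]$.

The physical inputs have powers $P_1$ and $P_2$. In the random code, the current source codeword, relay codeword and noise are independent, so the empirical powers converge to these values. An arbitrarily small power backoff, with a node falling silent if it exhausts its budget, enforces the constraints at arbitrarily small rate loss.

Put $\Gamma=1+P_1+P_2$. The choice of $\nu$ makes the two destination outputs uncorrelated, with variances $\Gamma$ and $\Gamma+2a\kappa^2$. Their noise vector $(Z_{3,1},\,Z_{3,2}+\kappa Z_{2,1})$ has covariance determinant $1+\kappa^2(1-c^2)$. Hence, per pair,

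$$I_2=\frac12\log\frac{\Gamma(\Gamma+2a\kappa^2)}{1+\kappa^2(1-c^2)}-L.$$

Take $\hat Y=Y_{2,1}+N_0$, where $N_0$ is independent Gaussian noise of variance $\sigma^2=\sqrt{1-c}$. The inputs and the destination output determine $Z_{3,1}$, so

$$L\le\mathsf C\Big(\frac{1-c^2}{\sigma^2}\Big)\longrightarrow0\qquad(c\uparrow1).$$

Moreover, $Y_{3,1}-N_1-\hat Y=(1-a)X_{1,1}+Z_{3,1}-Z_{2,1}-N_0$. For $a<1$, this gives

$$I_1\ge\mathsf C\Big(\frac{(1-a)^2P_1}{2-2c+\sigma^2}\Big)\longrightarrow\infty.$$

Dividing by the two channel uses,

$$\liminf_{c\uparrow1}C\ge C_{\rm MAC}+\frac14\log\Big(1+\frac{2a\kappa^2}{\Gamma}\Big).$$

By Proposition 1, $R^\infty_{\rm CMG}\le C_{\rm MAC}+\frac12\log(1+a^2P_1)$ for every $c$. The first bound exceeds the second for all sufficiently small $a>0$. ∎
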